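\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Wall current sheets for 2D MHD]{Global solutions and wall current sheets for the non-resistive 2D MHD equations on the half space}
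\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness and energy decay for the non-resistive 2D MHD equations with a no-slip wall, near a uniform field parallel to the wall. The perturbation only has to be small in $H^r\times H^s$ for some $r>0$ and $s>1$, and the result fails for $s=1$. No integrability is assumed, and the tangential magnetic perturbation need not vanish on the wall. When it does not vanish, a current sheet forms and the $H^1$ norm of the perturbation grows exactly like $t^{1/4}$. For integrable data the sharp $L^2$ decay rate is $t^{-1/4}(\log t)^{1/2}$.
\end{abstract}

\maketitle

{\small\textbf{AMS Subject Classifications:} 35A01; 35B40; 35Q35; 76W05}

\section{Introduction}

A viscous, perfectly conducting planar fluid with velocity $u$, magnetic field $B$ and total pressure $p$ obeys
\begin{equation}\label{MHD0}
\left\{\begin{array}{l}
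\p_tu-\Delta u+u\cdot\na u+\na p=B\cdot\na B,\\
\p_tB+u\cdot\na B=B\cdot\na u,\\
\dv u=\dv B=0.
\end{array}\right.
\end{equation}
Although $B$ does not diffuse, a background field damps variations along its own direction. On $\R^2$, global solutions near $(0,{\bf e}_1)$ were constructed by Lin, Xu and Zhang \cite{LXZ}, by Ren, Wu, Xiang and Zhang \cite{RWXZ} and by Zhang \cite{Z}. Ding, Pan and Zhu \cite{DPZ} showed that smallness in $H^2$ suffices. Sheared background fields are studied in \cite{CHZ}. For domains between two walls, see \cite{RXZ} (tangential field) and \cite{TW} (transversal field).

We work in $\Om=\R\times(0,\infty)$ with a no-slip, perfectly conducting wall. Put $b=B-{\bf e}_1$, $D_t=\p_t+u\cdot\na$, $\dot u=D_tu$ and $\p_B=B\cdot\na$. The problem becomes
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\dot u-\Delta u+\na p=\p_Bb,\qquad D_tb=\p_Bu,\qquad \dv u=\dv b=0\quad\text{in }\Om,\\
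u=0,\quad b_2=0\quad\text{on }\p\Om,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{array}\right.
\end{equation}
On the wall $u=\p_Bu=0$, so the tangential trace is conserved:
\[
b_1(t)|_{\p\Om}=\beta:=b_{0,1}|_{\p\Om}.
\]

The closest earlier result is due to Jin, Kagei, Ren, Wang and Zhai \cite{JKRWZ}. It gives global solutions for data small in $W^{2,1}\cap H^3$ with $b_{0,1}=\p_2b_{0,1}=0$ on the wall. It also gives decay rates, among them $\|b_1\|_{L^2}\ls t^{-1/4}$ and $\|b_1\|_{L^\infty}\ls t^{-1/2}$. Zhang and Zhao \cite{ZZ} state global existence for small $H^2$ data with $\beta=0$, and convergence in $L^q$, $2<q<\infty$, without a rate. Both papers need $\beta=0$, which is not a boundary condition of \eqref{MHD}. We remove this hypothesis and show what happens without it.

Let $L^2_\sigma$ be the space of solenoidal $L^2$ fields tangent to the wall, and $\mathbb P$ the Helmholtz projection. For $k\in\{2,3\}$, call the data \emph{$k$-admissible} if $u_0,b_0\in L^2_\sigma\cap H^k$, $u_0\in H^1_0$ and, when $k=3$, $\mathbb P(\Delta u_0-u_0\cdot\na u_0+B_0\cdot\na b_0)\in H^1_0$.

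\begin{theorem}\label{main}
Let $1<s<\frac32$ and $s-1<r<\frac12$. There is $\e_0>0$ such that, if $u_0,b_0\in L^2_\sigma$ and
\[
\e:=\|u_0\|_{H^r}+\|b_0\|_{H^s}\le\e_0,
\]
then \eqref{MHD} has a unique solution on $[0,\infty)$ in the class
\begin{equation}\label{class}
u\in C_tL^2\cap L^2_{loc}H^1_0\cap L^1_{loc}H^{s+1},\qquad b\in C_tH^s,\qquad\na p\in L^1_{loc}L^2.
\end{equation}
It satisfies $\|(u,b)(t)\|_{L^2}\to0$ as $t\to\infty$, and for $t\ge1$
\begin{equation}\label{rates}
\|b\|_{L^\infty}\ls\e,\qquad\|\na b\|_{L^2}\ls\e t^{1/4},\qquad\|B\cdot\na b\|_{L^2}+\|\na^2u\|_{L^2}\ls\e t^{-1/4}.
\end{equation}
In addition:
\begin{itemize}
\item[(i)] If $\beta\ne0$, then $\|b(t)\|_{L^\infty}\ge\|\beta\|_{L^\infty}$, and there are $c_0,C_0>0$, depending on the data, with
\[
\|\p_2b_1\|_{L^2(\{x_2<C_0t^{-1/2}\})}\ge c_0t^{1/4},\qquad\|B\cdot\na b\|_{L^2}\ge c_0t^{-1/4}\qquad(t\ge1).
\]
\item[(ii)] If $\beta=0$, then $\sup_t\|\na b\|_{L^2}\ls\e$ and $\|b(t)\|_{L^\infty}\to0$.
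\item[(iii)] If the data are $k$-admissible, then $(u,b)\in C([0,\infty);H^k)$, whatever their $H^k$ norm.
\end{itemize}
\end{theorem}

\begin{theorem}\label{decay}
In Theorem \ref{main}, let also $u_0\in L^1$ and $b_0\in W^{1,1}$, of any size. Then for $t\ge2$
\[
\|(u,b)(t)\|_{L^2}\le C_0\,t^{-1/4}(\log t)^{1/2}.
\]
If $\int_\R\frac{\beta}{1+\beta}\,dx_1\neq0$, then also $\|b(t)\|_{L^2}\ge c_0\,t^{-1/4}(\log t)^{1/2}$.

If $\beta=0$ and $b_0\in W^{2,1}$, then $\|(u,b)(t)\|_{L^2}\le C_0t^{-1/4}$. In this case $\|b(t)\|_{L^2}\ge c_0t^{-1/4}$ whenever $\int\frac{b_{0,1}}{1+b_{0,1}}\,dx_1\ne0$ along some field line of $B_0$.
\end{theorem}

\begin{remark}
After lowering the exponents, Theorem \ref{main} applies to data small in $H^r\times H^s$ for any $r>0$ and $s>1$. It contains the existence statement of \cite{JKRWZ}, and Theorem \ref{decay} contains the $L^2$ rate for $b_1$ found there. The theorems also show that this rate, the $L^\infty$ decay of $b_1$ and the uniform Sobolev bounds of \cite{JKRWZ,ZZ} do not extend to $\beta\ne0$. We do not reprove the other rates that \cite{JKRWZ} gives under its stronger hypotheses.
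\end{remark}

\begin{remark}
Smallness of $b_0$ in $H^1$ is not enough. Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Take $u_0=0$ and
\[
b_0=(-\p_2,\p_1)\Big[(x_2-1)\,\theta\big(-\tfrac1n\log|(x_1,x_2-1)|\big)\Big].
\]
Then $b_0\in C_c^\infty(\Om)$ and $\|b_0\|_{H^1}\ls n^{-1/2}$, while $B_0=0$ on a disc $D$. The field vanishes on the image of $D$ under the flow, so $\|b(t)\|_{L^2}^2\ge|D|$ as long as the solution exists.
\end{remark}

Let us explain the difficulty. Near the wall the linearized problem reduces to $\p_t\p_2^2b_1+\p_1^2b_1=0$ with a frozen boundary value. This produces a layer of width $t^{-1/2}$ in which $\p_1u\sim t^{-1}$. The layer is as strong as $\beta$ for all time, so the nonlinear terms have the same scaling as the linear ones. Long-time wall layers of a related kind were found for the Stokes-transport system by Dalibard, Guillod and Leblond \cite{DGL}, whose nonlinear result assumes that the perturbation vanishes on the walls.

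We let $\|\na b\|_{L^2}$ grow and recover the $L^\infty$ bound by interpolating with the decay of $\|\p_Bb\|_{L^2}$. No loss is allowed in either rate. We therefore use two energies whose derivatives can be estimated without an $L^1_tL^\infty$ bound on $\p_1u$. The first is built from Fourier multipliers along the field lines. The second is $\|\p_BB/B_1\|_{L^2}^2$, whose worst cubic terms are Jacobians. We control these by an anisotropic version of Wente's inequality \cite{We,CLMS}.

Several ingredients are borrowed. The magnetic flux function serves as a von Mises coordinate, as in the boundary layer theory of \cite{LXY}, and labels along field lines appear in \cite{LXZ}. Treating $\p_1u_1$ as a material derivative of $b_1$ is a device of \cite{RXZ,JKRWZ,DPZ}. The estimates for $\dot u$ follow Hoff \cite{H}, and the low frequencies of $u$ are handled by the splitting method of \cite{S,BM}. The local theory adapts \cite{FMRR}.

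Section 2 introduces the coordinates and the anisotropic inequalities. Section 3 derives the energy decay from three bounds on the solution. Section 4 gives the local theory. Section 5 proves the global estimates, including those three bounds, and completes the proofs.

\smallskip
\noindent{\bf Notations.} We write $\|\cdot\|$ and $\lan\cdot,\cdot\ran$ for the norm and inner product of $L^2(\Om)$. We set $\lan t\ran=1+t$, $\na^\perp=(-\p_2,\p_1)$ and $\om=\p_1u_2-\p_2u_1$. The Stokes operator is $A=-\mathbb P\Delta$. Constants $c,C$ and those in $\ls$ depend only on $r,s$, while $c_0,C_0$ may depend on the data.

\section{The flux coordinates and anisotropic estimates}

\subsection{The equations in flux coordinates}
Consider a solution with $\|b\|_{L^\infty}\le\frac12$. The induction equation says that $[D_t,\p_B]=0$. Set
\[
x=x_1,\qquad z=\int_0^{x_2}B_1\,dx_2',\qquad\rho=\frac1{B_1},\qquad\eta=\frac{B_2}{B_1},\qquad\ell=\log B_1,\qquad a=(\ell,\eta).
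\]
Then $\na z=(-B_2,B_1)$ and $D_tz=0$, and $(x_1,x_2)\mapsto(x,z)$ is a bi-Lipschitz map of $\Om$ onto itself. Subscripts $x,z$ denote derivatives in the new variables, and $\na',\Delta',\dv'$ are the flat operators in $(x,z)$. Vectors keep their Cartesian components. We have
\[
\p_x=\p_1+\eta\p_2=\rho\,\p_B,\qquad\p_z=\rho\,\p_2,\qquad D_t=\p_t|_{x,z}+u_1\p_x,\qquad dx_1dx_2=\rho\,dxdz.
\]
Since $\na'x_2=(\eta,\rho)$ and $D_tB=B_1u_x$,
\begin{equation}\label{kin}
\eta_z=\rho_x,\qquad\eta|_{z=0}=0,\qquad\rho_t+(\rho u_1)_x=0,\qquad D_t\ell=u_{1x},\qquad D_t\eta=u_{2x}-\eta u_{1x}.
\end{equation}
Also $\Delta u=\na^\perp\om$ and $\p_BB=B_1^2\na^\perp\eta$, so the momentum equation reads
\begin{equation}\label{mom}
\rho^2(\dot u+\na p-\na^\perp\om)=\na^\perp\eta.
\end{equation}
An integral written without a domain is taken over $\Om$ with respect to $dxdz$. With $J(f,g)=f_xg_z-f_zg_x$ we have $\lan f\na^\perp g,\na p\ran=\int fJ(g,p)$.

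\subsection{Anisotropic inequalities}
In this subsection norms refer to $dxdz$, which changes them by a bounded factor only. Fix $\nu=\frac{s-1}2\in(0,\frac14)$ and let $0<\kappa\le1$. The letter $m$ stands for one of the weights
\[
1,\qquad m_+(\xi)=(1+\xi^2)^{\nu/2},\qquad m_-(\xi)=(\kappa^2+\xi^2)^{-\nu/2}.
\]
All constants are independent of $\kappa$. For dyadic $K$, let $f_K$ be the part of $f$ with horizontal frequency $K\le|\xi|<2K$. For $f\in L^2(\R)$ put
\[
|f|_m=\|m(D)f\|_{L^2(\R)},\qquad|f|_*=\sum_KK^{1/2}\|f_K\|_{L^2(\R)}.
\]
The second is the norm of the algebra $\dot B^{1/2}_{2,1}(\R)\subset L^\infty$; see \cite{BCD}.

\begin{lemma}\label{line}
{\rm(i)} $|fg|_m\ls|f|_*|g|_m$.

{\rm(ii)} If $f,g,q'\in C_c^\infty(\R)$, then $\big|\int_\R g\,[q,m(D)^2]f'\big|\ls|f|_*|q'|_m|g|_m$.

{\rm(iii)} Let $|\rho-1|_*\le\delta$ with $\delta$ small, $y=\int_0^x\rho$ and $\tilde f(y)=f(x)$. Then $|\tilde f|_*\sim|f|_*$ and $|\tilde f|_m=(1+O(\delta))|f|_m$.
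\end{lemma}

\begin{proof}
For $G,H\ge0$ we claim that
\begin{equation}\label{tri}
\iint_{\xi_1+\xi_2+\xi_3=0}\frac{m(\xi_2)}{m(\xi_3)}|\hat f(\xi_1)|G(\xi_2)H(\xi_3)\ls|f|_*\|G\|_{L^2}\|H\|_{L^2}.
\end{equation}
For $|\xi_1|\sim K$ the quotient is $\ls1+\sum_{i=2,3}(K/|\xi_i|)^\nu{\bf 1}_{|\xi_i|<K}$. The claim follows from Young's inequality, since $\|\hat f_K\|_{L^1}\ls K^{1/2}\|f_K\|_{L^2}$ and $\|(K/|\xi|)^\nu G\|_{L^1(|\xi|<K)}\ls K^{1/2}\|G\|_{L^2}$. By duality \eqref{tri} gives (i).

In (ii), the multiplier acting on $\hat f(\xi_1)\widehat{q'}(\xi_2)\hat g(\xi_3)$ has modulus
\[
|m^2(\xi_1)-m^2(\xi_3)|\,|\xi_1|/|\xi_2|\ls m^2(\xi_2)+m^2(\xi_3).
\]
For $|\xi_2|\le|\xi_1|/2$ this bound is the mean value theorem. Otherwise it holds because $|\xi|m^2(\xi)$ increases with $|\xi|$. So \eqref{tri} gives (ii).

The map $f\mapsto\tilde f$ and its inverse have norm $1+O(\delta)$ on $L^2$ and on $\dot H^1$. Real interpolation gives the statement on $|\cdot|_*$. Complex interpolation gives the second statement for the weights $m_+$ and $1/m_-$. By duality $|\widetilde{f/\rho}|_{m_-}=(1+O(\delta))|f|_{m_-}$, and (i) removes the factor $\rho$.
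\end{proof}

For functions on $\Om$, let $\|f\|_m^2=\int_0^\infty|f(\cdot,z)|_m^2dz$, with inner product $(f,g)_m$. Let $(f,g)^\rho_m$ be the same inner product computed on each line in the variable $y=\int_0^x\rho(x',z)dx'$. Note that $\p_y=\rho^{-1}\p_x$. Put
\begin{gather*}
\|f\|_X=\|f\|_{m_+}+\|f\|_{m_-},\qquad\|f\|_*=\sup_z|f(\cdot,z)|_*,\\
[f]=\|f_x\|^{1/2}\|\na'f\|^{1/2},\qquad\|f\|_\cA=\sum_K[f_K].
\end{gather*}
By Lemma \ref{line}(iii) and polarization,
\begin{equation}\label{close}
|(f,g)^\rho_m-(f,g)_m|\ls\|\rho-1\|_*\|f\|_m\|g\|_m.
\end{equation}
Clearly $\sum_K[f_K]^2\le[f]^2$. Agmon's inequality in $z$ gives $\|f_K\|_{L^\infty_zL^2_x}\ls K^{-1/2}[f_K]$, so $\|f\|_{L^\infty}\ls\|f\|_*\ls\|f\|_\cA$. Moreover
\begin{equation}\label{agmon}
\|f\|_\cA^2\ls(\|f_x\|+\kappa\|f\|)\,\|\na'f\|^{1/2}\|\na'f\|_X^{1/2}.
\end{equation}
To see this, use $\|\p_xf_K\|\ls K\|f\|$ for $K\le\kappa$, and $\|\na'f_K\|\ls\min(K,K^{-1})^\nu\|\na'f\|_X$ for $K>\kappa$.

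\begin{lemma}\label{exch}
Let $\ell,w\in H^2(\Om)$, with $\|\ell\|_*$ small, and let $\rho=e^{-\ell}$. Then
\[
|(\ell_z,w_y)^\rho_m-(\ell_y,w_z)^\rho_m|\ls\|w\|_*\big(\|\ell_x\|_m\|\ell_z\|_m+\|\ell(\cdot,0)\|_{H^{s-1/2}}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{close}, applied to the quotient of two densities, the forms depend continuously on $\ell$. So we may take $\ell,w\in C_c^\infty(\overline\Om)$. Let $q=y_z$. Then $q_y=-\ell_z$, and the $z$-derivative at fixed $y$ is $\p_z-q\p_y$. With $M=m(D_y)^2$ and $Q(z)=\int_\R wM\ell_y\,dy$ we obtain
\[
Q'(z)=\int_\R\big(w_zM\ell_y-w_yM\ell_z+\ell_y[q,M]w_y\big)dy.
\]
Integrate in $z$ and apply Lemma \ref{line}(ii) to the last term. Since $|\xi|^{1/2}m^2\ls(1+|\xi|)^{s-1/2}$, we have $|Q(0)|\ls\|w\|_*\|\ell(\cdot,0)\|_{H^{s-1/2}}$. Here the norms in $x$ and in $y$ are equivalent because $s-\frac12<1$.
\end{proof}

\begin{lemma}\label{wente}
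Let $f,g\in H^1\cap L^\infty(\Om)$ and $\na'p\in L^2(\Om)$. If $f$ or $g$ vanishes on the wall, then
\begin{equation}\label{W1}
\Big|\int fJ(g,p)\Big|\ls[f][g]\|\na'p\|.
\end{equation}
Without any boundary condition,
\begin{equation}\label{W2}
\Big|\int(1+f)J(g,p)\Big|\ls\big((1+\|f\|_\cA)[g]+\|f_x\|\|\na'g\|\big)\|\na'p\|.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may assume that only finitely many $f_K,g_N$ are nonzero. Let $\Lambda_{KN}=\int f_KJ(g_N,p)$. In this integral we may restrict $p$ to the horizontal frequencies that occur in $f_Kg_N$. Let $\pi_{KN}$ be the norm $\|\na'p\|$ after this restriction; then $\|p_x\|_{L^\infty_zL^2_x}\ls\max(K,N)^{1/2}\pi_{KN}$. Bernstein's inequality gives
\[
\|f_K\p_zg_N\|_{L^1_zL^2_x}\ls\min(K,N)^{1/2}\|f_K\|\|\p_zg_N\|,\qquad\|f_K\p_xg_N\|\ls(KN)^{1/2}\|f_K\|[g_N].
\]
Hence
\begin{equation}\label{direct}
|\Lambda_{KN}|\ls(N/K)^{1/2}\|\p_xf_K\|\|\na'g_N\|\pi_{KN}.
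\end{equation}
Also $\Lambda_{KN}+\int g_NJ(f_K,p)=\int_{z=0}f_Kg_Np_x\,dx=:\Xi_{KN}$. Applying \eqref{direct} to both terms, we get
\begin{equation}\label{min}
|\Lambda_{KN}|\ls\min\Big\{\big(\tfrac NK\big)^{1/2}\|\p_xf_K\|\|\na'g_N\|,\ \big(\tfrac KN\big)^{1/2}\|\na'f_K\|\|\p_xg_N\|\Big\}\pi_{KN}+|\Xi_{KN}|.
\end{equation}
The minimum is at most $[f_K][g_N]$, and its sum over $K$ is $\ls[f][g_N]$.

In the case of \eqref{W1}, $\Xi_{KN}=0$. For $K\le N/8$, only frequencies $\sim N$ of $p$ enter $\pi_{KN}$. We sum in $K$ and then use the Cauchy--Schwarz inequality in $N$. The range $N\le K/8$ is symmetric. For $K\sim N$ we use $\pi_{KN}\le\|\na'p\|$ and $\sum_{K\sim N}[f_K][g_N]\ls[f][g]$. This proves \eqref{W1}.

In general, $|\Xi_{KN}|\ls[f_K][g_N]\pi_{KN}$ for $K\le N$. By \eqref{min} these terms sum to at most $C\|f\|_\cA[g]\|\na'p\|$. By \eqref{direct} and Schur's test, those with $K>N$ sum to at most $C\|f_x\|\|\na'g\|\|\na'p\|$. Finally, $|\int J(g_N,p)|=|\int_{z=0}g_N\p_xp_N\,dx|\ls[g_N]\|\na'p_N\|$. This proves \eqref{W2}.
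\end{proof}

\section{The decay rate of the energy}

\begin{proposition}\label{pdecay}
Let $(u,b)$ be a global solution in the class \eqref{class}, and put $\varpi=\|\na u\|_{L^\infty}+\|\na p\|$. Suppose that, for a sufficiently small $\delta>0$,
\begin{equation}\label{hyp}
\sup_t\big(\|(u,b)\|+\|b\|_{L^\infty}\big)\le\delta,\qquad\int_0^t\varpi\le\delta\sqrt t\quad(t\ge1),\qquad\lim_{t\to\infty}\|\p_Bb\|=0.
\end{equation}
Then $\|(u,b)(t)\|\to0$. If $u_0\in L^1$ and $b_0\in W^{1,1}$, the conclusions of Theorem \ref{decay} hold.
\end{proposition}

\begin{proof}
Let $\cE=\|(u,b)\|^2$, so that $\cE'=-2\|\na u\|^2$. Put
\[
I(T)=\int_0^T\cE,\qquad U(T)=\int_0^T\|u\|^2,\qquad\Gamma(T)=\int_0^T\|\na u\|.
\]
Since $T\cE(T)+2\int_0^Tt\|\na u\|^2=I(T)$, the upper bounds reduce to estimates of $I(T)$ for $T\ge1$.

\step1 Estimate of $U$.

Let $\mathsf E_\mu={\bf1}_{[0,\mu^2]}(A)$, which commutes with $\p_1$. Stokes regularity and scaling give $\|\na^i\mathsf E_\mu f\|_{L^\infty}\ls\mu^{1+i}\|f\|$ for $i=0,1$. Test \eqref{MHD} with $\mathsf E_\mu(u,b)$. The linear coupling terms cancel, and the nonlinear terms are divergences of tensors of $L^1$ norm $\ls\cE$. Thus $\frac d{dt}\|\mathsf E_\mu(u,b)\|\ls\mu^2\cE$, and
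\[
\|u(t)\|^2\ls\|\mathsf E_\mu(u_0,b_0)\|^2+\mu^4I(t)^2+\mu^{-2}\|\na u(t)\|^2.
\]
Take $\mu(t)^2=\delta^{-2/3}/t$. Hardy's inequality gives $\int_0^T(I/t)^2\le4\int_0^T\cE^2\le4\delta^2I(T)$, so
\begin{equation}\label{U}
U\ls U_0+\delta^{2/3}I,\qquad U_0(T):=\int_0^T\|\mathsf E_{\mu(t)}(u_0,b_0)\|^2dt.
\end{equation}
Always $U_0=o(T)$. For $L^1$ data, $\|\mathsf E_\mu(u_0,b_0)\|\le C_0\mu$ by duality, so $U_0\le C_0\log(2+T)$.

\step2 A virial inequality.

Let $Z_0\in H^1_0\cap L^\infty$ be a vector field and solve $D_tZ=u$, $Z(0)=Z_0$. The quantities
\[
w=b-\p_BZ,\qquad d=1-\det({\rm Id}-\na Z)=\dv Z-\det\na Z
\]
are transported by $u$. For $d$ this holds because $(x_1,x_2)-Z$ is transported and the flow preserves area. Assume $\|w_0\|_{L^\infty}\ls1$. Then $Z_x=\rho(b-w)$ is bounded. From $D_t\na'Z=\na'u-\na'u_1\otimes Z_x$ we get, on $[0,T]$,
\begin{gather*}
\|\na Z\|\ls W:=\|Z_0\|_{H^1}+\Gamma(T),\\
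\Big|\lan\na u,\na Z\ran-\frac12\frac d{dt}\|\na'Z\|^2\Big|\ls W\big(\delta\|\na u\|+\varpi\|Z_x\|\big).
\end{gather*}
For $\varphi\in C_c^\infty(\overline\Om)$ we have $\lan\na\varphi,Z\ran=-\lan\varphi,d\ran-\int Z_1J(Z_2,\varphi)$. Let $\|d\|_{-1}$ be the supremum of $\lan\varphi,d\ran$ over such $\varphi$ with $\|\na\varphi\|\le1$. By \eqref{W1} and density,
\[
|\lan\na p,Z\ran|\ls\varpi\big(\|d\|_{-1}+W\|Z_x\|\big).
\]
Now integrate the identity
\[
\frac d{dt}\lan u,Z\ran+\lan\na u,\na Z\ran+\|b\|^2=\|u\|^2+\lan b,w\ran-\lan\na p,Z\ran.
\]
Since $\|u(T)\|^2\le I/T$ and $\|Z(T)\|\le\|Z_0\|+(TU)^{1/2}$, the end values of $\lan u,Z\ran$ contribute at most $2\delta\|Z_0\|+(IU)^{1/2}$. Using \eqref{U} we arrive at
\begin{equation}\label{vir}
\begin{split}
I(T)\ls{}&1+U_0+\|Z_0\|_{H^1}^2+\Big|\int_0^T\lan b,w\ran\Big|+\int_0^T\varpi\|d\|_{-1}\\
&+W\Big(\delta\Gamma+\int_0^T\varpi\|b\|+\delta\sqrt T\|w_0\|\Big).
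\end{split}
\end{equation}

\step3 General data.

Take $Z_0=0$, so that $d=0$ and $W=\Gamma=o(\sqrt T)$. The field $w_0=b_0$ is an $L^2$ limit of fields $\rho_0^{-1}\chi_x=\p_{B_0}\chi$, with $\chi\in C_c^\infty$ in flux coordinates. If $\chi$ is transported by $u$, then $\|w-\p_B\chi\|$ and $\|\chi\|$ are constant, and $|\lan b,\p_B\chi\ran|\le\|\p_Bb\|\|\chi\|\to0$. Hence $\lan b,w\ran\to0$. Now \eqref{vir} gives $I(T)=o(T)$, so $\cE\to0$.

\step4 Integrable data.

Work in the initial flux coordinates, and put $f=1-\rho_0\in W^{1,1}$ and $h=x_2-z$. Then $\na'h=(\eta_0,-f)\in L^1\cap L^\infty$ and $h|_{z=0}=0$. By Sobolev's inequality $h\in H^1_0\cap L^\infty$.

Extend $f$ oddly in $z$, to a function in $BV(\R^2)$. Let $f=\sum_jf^j$, $j=1,2,4,\dots$, be a smooth inhomogeneous Littlewood--Paley decomposition in $z$, with each $f^j$ odd. Then
\[
c_j:=j\|f^j\|_{L^1}\ls N_0,\qquad\|\p_xf^j\|_{L^1}\ls N_0,\qquad N_0:=1+\|f\|_{W^{1,1}}.
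\]
If $\beta=0$ and $b_0\in W^{2,1}$, the extension is in $W^{2,1}$ and $c_j\le C_0/j$. Set $L(T)=1$ in that case and $L(T)=\log(2+T)$ otherwise.

Let $T\ge N_0^2$ and $j_0=\sqrt T/N_0$, so that $\sum_{j\le j_0}c_j^2\le C_0L$. Let $P_j$ be a smooth cut-off to horizontal frequencies $\ls j/\sqrt T$. Define
\[
\zeta=\sum_{j\le j_0}\p_x^{-1}(1-P_j)f^j,\qquad g_0=f-\zeta_x=\sum_{j\le j_0}P_jf^j+\sum_{j>j_0}f^j,\qquad Z_0=(\zeta,h).
\]
Then $\rho_0w_0=(g_0,0)$. The kernel of $\p_x^{-1}(1-P_j)$ is $k(jx/\sqrt T)$ with $k\in L^1\cap L^\infty$. Young's and Bernstein's inequalities give
\begin{gather*}
\|P_jf^j\|_{L^\infty}\ls c_jjT^{-1/2},\qquad\|P_jf^j\|\ls c_jT^{-1/4},\qquad\|P_jf^j\|_{L^1_zL^2_x}\ls c_jj^{-1/2}T^{-1/4},\\
j\|\p_x^{-1}(1-P_j)f^j\|\ls c_jT^{1/4},\qquad\|\p_x^{-1}(1-P_j)f^j\|_{L^1}\ls c_jj^{-2}T^{1/2}.
\end{gather*}
The tail $\sum_{j>j_0}f^j$ is $O(\delta)$ in $L^\infty$ and $O(N_0/j_0)$ in $L^1$, and its $x$-derivative is $O(N_0)$ in $L^1$. We use $\|v\|_{L^1_zL^2_x}^2\le\|v\|_{L^1}\|v_x\|_{L^1}$ for the tail and almost orthogonality in $j$ for the $L^2$ norms. This yields $\|w_0\|_{L^\infty}\ls1$ and
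\begin{equation}\label{Z0}
\|Z_0\|_{H^1}^2+T\|w_0\|^2\le C_0\sqrt TL,\qquad\|g_0\|_{L^1_zL^2_x}\le C_0T^{-1/4},\qquad\|\zeta\|_{L^1}\le C_0\sqrt T.
\end{equation}

Next we bound $d$. For all times $Z_2=x_2-z$, so $1-d=\p_B(x_1-Z_1)=1+w_1$. The function $g=\rho w_1$ solves $g_t+(u_1g)_x=0$. Since $\int_\R\rho w_1^2dx$ is conserved on each line, $\|g(t)\|_{L^1_zL^2_x}\le C_0T^{-1/4}$. Write a test function with $\|\na\varphi\|\le1$ in the flux coordinates of time $t\le T$. Split it at horizontal frequency $T^{-1/2}$ as $\varphi^l+\varphi^h$. Then $\|\varphi^h\|_{L^\infty_zL^2_x}\ls T^{1/4}$ and $\|\varphi^l_x\|_{L^\infty}\ls T^{-1/2}$. As $g_0=-h_z-\zeta_x$,
\[
\int g(t)\varphi=\int g(t)\varphi^h+\int(h\varphi^l_z+\zeta\varphi^l_x)+\int_0^t\!\!\int u_1g\,\varphi^l_x .
\]
Therefore $\|d(t)\|_{-1}\le C_0+C\|w_0\|I(T)^{1/2}$.

For $t\ge1$ we have $\int_t^{2t}(\|\na u\|+\delta^{-1}\varpi\|b\|)\ls(t\cE(t))^{1/2}\le I(t)^{1/2}$. Hence
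\[
\Gamma(T)+\delta^{-1}\int_0^T\varpi\|b\|\ls\Sigma(T):=1+\sum_{1\le2^n\le T}I(2^n)^{1/2}.
\]
Inserting these bounds and \eqref{Z0} in \eqref{vir}, we get
\[
I(T)\le C_0\sqrt TL(T)+C\delta\,\Sigma(T)^2.
\]
This is trivial for $1\le T\le N_0^2$. Let $S=\sup_{1\le t\le T_1}I(t)/(\sqrt tL(t))$. For $T\le T_1$ we have $\Sigma(T)^2\ls1+S\sqrt TL(T)$, so $S\le C_0+C\delta S$. Since $\delta$ is small and $T_1$ is arbitrary,
\begin{equation}\label{upper}
\cE(T)\le C_0T^{-1/2}L(T),\qquad\Gamma(T)\le C_0T^{1/4}L(T)^{1/2}.
\end{equation}

\step5 Lower bounds.

Test $\rho_t+(\rho u_1)_x=0$ with a fixed $\varphi(x,z)$, and use Hardy's inequality $\|u_1/z\|\ls\|\na u\|$:
\begin{equation}\label{low}
\Big|\int f\varphi\Big|\ls\|b(T)\|\|\varphi\|+\Gamma(T)\|z\varphi_x\|.
\end{equation}
The horizontal Fourier transform $\hat f(\xi,z)$ is bounded and continuous up to $z=0$, and $\hat f(0,0)=\int_\R\frac\beta{1+\beta}\,dx_1$. If this number is nonzero, take $\hat\varphi=e^{-\lambda|\xi|z}{\bf 1}_{\lambda^{-2/3}\le|\xi|\le\lambda^{-1/3}}$. For large $\lambda$,
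\[
\Big|\int f\varphi\Big|\ge c_0\frac{\log\lambda}\lambda,\qquad\|\varphi\|^2\sim\lambda^2\|z\varphi_x\|^2\sim\frac{\log\lambda}\lambda .
\]
Thus $c_0(\lambda^{-1}\log\lambda)^{1/2}\le\|b(T)\|+\Gamma(T)/\lambda$.

In the last case of Theorem \ref{decay}, $\hat f(0,\cdot)\not\equiv0$. Take $\varphi=\chi(x/\lambda)\theta(z)$, where $\chi,\theta\in C_c^\infty$, $\chi(0)=1$ and $\int_0^\infty\hat f(0,z)\theta\,dz\neq0$. Then \eqref{low} gives $c_0\lambda^{-1/2}\le\|b(T)\|+\Gamma(T)/\lambda$ for large $\lambda$.

In both cases choose $\lambda=R\sqrt T$. By \eqref{upper}, the last term is absorbed when $R$ is large.
\end{proof}

\section{Local well-posedness}

We use the following standard facts on the half plane; see \cite[Chapter IV]{G} for the Stokes estimates. For $v\in H^2\cap H^1_0$ and $\na q\in L^2$,
\begin{equation}\label{stokes}
\|\na^2v\|+\|\na q\|\ls\|-\Delta v+\na q\|+\|\na\dv v\|.
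\end{equation}
For $0\le\theta\le2$, $\mathbb P$ is bounded on $H^\theta$, and $\|v\|_{H^{\theta+2}}\ls\|Av\|_{H^\theta}+\|v\|$ for $v\in D(A)$. For $\theta<\frac12$, $D(A^{\theta/2})=L^2_\sigma\cap H^\theta$. On this Hilbert space $A$ has maximal $L^q$ regularity for $1<q<\infty$ \cite{dS}.

For $\theta\in\{s,2,3\}$ the induction equation gives
\begin{equation}\label{transp}
\|b(t)\|_{H^\theta}\ls e^{C\int_0^t\|\na u\|_{L^\infty}}\Big(\|b_0\|_{H^\theta}+\int_0^t(1+\|b\|_{L^\infty})\|u\|_{H^{\theta+1}}\Big).
\end{equation}
For integer $\theta$ this is the usual Moser estimate. For $\theta=s$, integrate the equation for $\na b$ along the flow, which acts boundedly on $H^{s-1}$, and use $\|f\na g\|_{H^{s-1}}\ls\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s}$. The same formula shows that $b\in C_tH^s$ whenever $b\in L^\infty_tH^s$ and $u\in L^1_tH^{s+1}$.

Finally, $\na b\in L^q$ for some $q>2$. So the difference $(v,c)$ between $(u,b)$ and a second solution in the class \eqref{class} satisfies
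\begin{equation}\label{diff}
\frac d{dt}\|(v,c)\|^2+\|\na v\|^2\ls\big(1+\|\na u\|_{L^\infty}+\|b\|_{H^s}^2\big)\|(v,c)\|^2.
\end{equation}
In particular, solutions in this class are unique.

\begin{proposition}\label{local}
For $k$-admissible data there is a solution on a maximal interval $[0,T^*)$ with $(u,b)\in C_tH^k$, $u\in L^2_{loc}H^{k+1}$ and $u_t\in C_tH^{k-2}\cap L^2_{loc}H^{k-1}$. On compact subintervals of $(0,T^*)$, the functions $u_{tt}$, $\na^2u_t$ and $\na p_t$ belong to $L^2_tL^2$. If $T^*<\infty$, then
\[
Q(T):=\sup_{t\le T}\|b\|_{H^1\cap L^\infty}+\int_0^T\|\na u\|_{L^\infty}\to\infty\quad\text{as }T\uparrow T^*.
\]
Moreover, $\|b\|_{L^\infty_TH^s}+\|u\|_{L^2_TH^{s+1}}$ is bounded in terms of $T$, $Q(T)$, $\|u_0\|_{H^2}$ and $\|b_0\|_{H^s}$.
\end{proposition}

\begin{proof}
Given a solenoidal no-slip velocity $v$ in the stated class with $v(0)=u_0$, solve the linear induction equation for $b$. Then solve $u_t+Au=\mathbb PF$ with $F=\dv(B\otimes B-v\otimes v)$. By \eqref{transp}, the norm of $v$ controls $F$ in $L^\infty_TH^{k-1}$ and $F_t$ in $L^\infty_TH^{k-3}$. By interpolation $F(t)-F(0)=O(T^{1/2})$ in $H^{k-2}$. The energy estimate for $u_t$ and Stokes regularity then show that $v\mapsto u$ preserves a large ball when $T$ is small. On this ball it is a contraction in $L^\infty_TL^2\cap L^2_TH^1$, since the difference of two magnetic fields is bounded in $L^\infty_TL^2$ by $C_0T^{1/2}$ times that of the velocities in $L^2_TH^1$. This gives the solution. For it $F_t\in L^2_TL^2$, and parabolic smoothing gives the extra regularity for $t>0$.

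Suppose that $Q(T)$ is bounded, and let constants depend on the quantities listed in the statement. Then $\|b_t\|\ls\|\na u\|+\|u\|_{L^\infty}$ is bounded in $L^2(0,T)$, because $\|u\|_{L^\infty}^2\ls\|u\|\|\na u\|_{L^\infty}$. Also
\[
\frac d{dt}\|u_t\|^2+\|\na u_t\|^2\ls\|\na u\|_{L^\infty}\|u_t\|^2+\|b_t\|^2.
\]
This bounds $u_t$ in $L^\infty_TL^2\cap L^2_TH^1$, and then $u$ in $L^\infty_TH^2$. For $\theta=s,2$, Stokes regularity gives $\|u\|_{H^{\theta+1}}\ls1+\|u_t\|_{H^1}+\|b\|_{H^\theta}$. By \eqref{transp} and Gronwall's lemma, $b$ is bounded in $H^\theta$ in terms of $\|b_0\|_{H^\theta}$. If $k=3$, the resulting bound for $F_t$ in $L^2_TL^2$ controls $u_t$ in $L^\infty_TH^1\cap L^2_TH^2$, and we repeat the argument with $\theta=3$. Thus the solution can be continued.
\end{proof}

\begin{proposition}\label{layer}
For $2$-admissible data with $\e=\|u_0\|_{H^r}+\|b_0\|_{H^s}$ small, there is $t_0\in(0,1]$, $t_0<T^*$, such that
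\[
\|u(t_0)\|_{H^2}+\|b\|_{L^\infty(0,t_0;H^s)}+\|u\|_{L^1(0,t_0;H^{s+1})}+\|\na p\|_{L^1(0,t_0;L^2)}\ls\e.
\]
\end{proposition}

\begin{proof}
Let $q=1/(s-r)\in(1,2)$ and $T\le1$. Put $N=\|b\|_{L^\infty_TH^s}$ and $S=\|u\|_{L^{2q}_TH^s}+\|u\|_{L^1_TH^{s+1}}$, and suppose $N,S\le1$. The free solution $e^{-tA}u_0$ is $O(\e)$ in $L^\infty_TH^r\cap L^2_TH^{r+1}\subset L^{2q}_TH^s$. Its $H^{s+1}$ norm is $\ls\e t^{-(s+1-r)/2}$, which is integrable. The force $F=\p_Bb-u\cdot\na u$ satisfies $\|F\|_{L^q_TH^{s-1}}\ls T^{1/q}N+S^2$. Maximal regularity, the bound $\|e^{-tA}\mathbb PF\|_{H^s}\ls t^{-1/2}\|F\|_{H^{s-1}}$ and \eqref{transp} give
\[
S\ls\e+T^{1/q}N+S^2,\qquad N\ls\e+S.
\]
By continuity and Proposition \ref{local}, $S+N\ls\e$ up to a time $T_0(r,s)<T^*$. Choose $t_0\le T_0$ at which $\|u\|_{H^2}$ is at most its mean over $(0,T_0)$. The pressure bound follows from $\na p=({\rm Id}-\mathbb P)(\Delta u+F)$.
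\end{proof}

\section{Weighted energy estimate}

From now on $\kappa=\lan t\ran^{-1/2}$. For $F\ge0$ on $[0,T]$, let $I_n=\{t\in[0,T]:2^n\le\lan t\ran\le2^{n+1}\}$ and
\[
\sS_\gamma(F)=\sup_{t\le T}\lan t\ran^\gamma F(t),\qquad\sM_\gamma(F)=\sup_{n\ge0}2^{n(\gamma-1/2)}\|F\|_{L^2(I_n)}.
\]
These measure decay like $t^{-\gamma}$ pointwise and in quadratic mean. H\"older's inequality gives
\[
\sM_{\gamma+\gamma'}(FG)\ls\sS_\gamma(F)\sM_{\gamma'}(G),\qquad\sM_{(\gamma+\gamma')/2}(\sqrt{FG})^2\le\sM_\gamma(F)\sM_{\gamma'}(G),
\]
and, when $1+\lambda>\gamma+\gamma'$,
\begin{equation}\label{rule}
\int_0^t\lan\tau\ran^\lambda FG\,d\tau\ls\lan t\ran^{1+\lambda-\gamma-\gamma'}\sM_\gamma(F)\sM_{\gamma'}(G).
\end{equation}
Our functional is
\begin{align*}
Y(T)={}&\sS_0(\|(u,b)\|)+\sS_{1/4}(\|(\dot u,a_x,u_x)\|)+\sS_{-1/4}(\|\na'a\|_X)\\
&+\sM_{1/2}(\|(\na u,\dot u)\|)+\sM_{3/4}(\|(\na\dot u,\na u_x)\|)+\sM_{1/4}(\|(a_x,\na'^2u)\|_X).
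\end{align*}

\begin{proposition}\label{apriori}
Let the data be $2$-admissible, with $\|u_0\|_{H^2}+\|b_0\|_{H^s}\le\e$ and $\e$ small. Then $T^*=\infty$, and uniformly in $T$
\[
Y+\sS_0(\|b\|_{L^\infty})+\sS_{1/4}(\|\na^2u\|)+\sM_{1/2}(\|\na u\|_{L^\infty}+\|\na p\|)\ls\e.
\]
If $\beta=0$, then also $\|\na b\|\ls\e$ and $\|b\|_{L^\infty}\ls\e\lan t\ran^{-1/16}$.
\end{proposition}

\begin{proof}
Bi-Lipschitz maps preserve $H^{s-1}$, so $Y(0)\ls\e$. Assume that $\|b\|_{L^\infty}\le\frac12$ on $[0,T]$ and that $Y=Y(T)$ is small. We will show that
\begin{equation}\label{boot}
Y^2\ls\e^2+\e Y+Y^3.
\end{equation}
For almost every $t$, the functions $a$, $\na'u$ and $\dot u$ are in $H^2$ in either coordinate system. Together with Proposition \ref{local}, this justifies the computations below.

\step1 $L^\infty$ estimates.

By \eqref{agmon}, $\|a\|_\cA\ls Y$. By Lemma \ref{line}(i), multiplication by an analytic function of $a$ that vanishes at $a=0$ therefore has norm $O(Y)$ for $\|\cdot\|_m$. Using \eqref{agmon} again,
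\begin{equation}\label{inf}
\sS_0(\|a\|_\cA+\|\rho^2-1\|_\cA)+\sM_{1/2}(\|\na'u\|_\cA)+\sM_{5/8}(\|u_x\|_\cA)\ls Y.
\end{equation}
By \eqref{stokes}, interpolation and $|\om_x|\ls|\na u_x|+|a_x||\na u|$,
\begin{equation}\label{ell}
\|\na^2u\|+\|\na p\|\ls\|(\dot u,a_x)\|\ls Y\lan t\ran^{-1/4},\qquad\|\na u\|\ls Y,\qquad\sM_{3/4}(\|\om_x\|)\ls Y.
\end{equation}

\step2 Improved estimate of the pressure.

Since $v\cdot\na u=v_1\na^\perp u_2-v_2\na^\perp u_1$, \eqref{W1} gives
\begin{equation}\label{conv}
|\lan v\cdot\na u,\na p\ran|\ls[v][u]\|\na p\|.
\end{equation}
In particular $\Theta:=\lan\dot u,\na p\ran=\lan u\cdot\na u,\na p\ran$ satisfies $|\Theta|\ls\|u_x\|\|\na u\|\|\na p\|$. Multiply \eqref{mom} by $\na p$. The right side drops out because $\eta$ vanishes on the wall, and
\[
\|\rho\na p\|^2=\int\rho^2J(\om,p)-\lan(\rho^2-1)\dot u,\na p\ran-\Theta.
\]
Let $\Pi=|\na p|+|\om_x|$. By \eqref{W2}, \eqref{inf} and $\|\rho^2-1\|_{L^4}\ls1$,
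\[
\|\Pi\|^2\ls[\om]^2+\|a_x\|^2\|\na\om\|^2+\|\dot u\|_{L^4}^2+\|u_x\|^2\|\na u\|^2.
\]
Using \eqref{ell} and $\|\dot u\|_{L^4}^2\ls\|\dot u\|\|\na\dot u\|$, we conclude that
\begin{equation}\label{press}
\sM_1\big(\|\Pi\|^2+[\om]^2+\|\dot u\|_{L^4}^2\big)\ls Y^2,\qquad\text{and hence}\qquad\sM_{1/2}(\|\Pi\|+[\om])\ls Y.
\end{equation}
The scalar product of \eqref{mom} with $(-\eta,1)$ bounds $\eta_x$. Then \eqref{agmon} and $\eta_z=\rho_x$ bound $\eta$:
\begin{equation}\label{eta}
|\eta_x|\ls\Pi+|\dot u|,\qquad\sM_{3/8}(\|\eta\|_{L^\infty})\ls Y.
\end{equation}

\step3 Estimates of $(u,b)$ and $\dot u$.

The energy identity gives $\|(u,b)\|^2+2\int_0^t\|\na u\|^2\ls\e^2$. The matrix $\na u$ is trace free, so its square is a multiple of the identity. Consequently $\p_iu_j\p_ju_k\p_iu_k=\operatorname{tr}(\na u)^3=0$. Testing the momentum equation with $\dot u$ and using $[D_t,\p_B]=0$, we get
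\[
\frac d{dt}\Big(\frac12\|\na u\|^2+\lan b,\p_Bu\ran\Big)+\|\dot u\|^2=\|\p_Bu\|^2-\Theta\ls\|\na u\|^2.
\]
Thus $\int_0^T\|\dot u\|^2\ls\e^2$.

Next, test $D_t\dot u-D_t\Delta u+D_t\na p=\p_B^2u$ with $\dot u$. We have
\[
D_t\Delta u=\Delta\dot u-\p_i(\p_iu_j\p_ju)-\p_j(\p_iu_j\p_iu),\qquad\dv D_t\dot u=3\p_iu_j\p_j\dot u_i=3\dv(\dot u\cdot\na u).
\]
So $D_t\dot u-3\dot u\cdot\na u\in L^2_\sigma$, and $\lan D_t\na p,\dot u\ran=\Theta'-3\lan\dot u\cdot\na u,\na p\ran$. By \eqref{conv} and Ladyzhenskaya's inequality,
\[
\frac d{dt}\big(\|\dot u\|^2+\|\p_Bu\|^2+2\Theta\big)+\|\na\dot u\|^2\ls\|(\na^2u,\na p)\|^2\|\na u\|^2\ls\lan t\ran^{-1/2}\|\na u\|^2.
\]
Since $\lan t\ran^{1/2}|\Theta|\ls Y^3$, integration with the weight $\lan t\ran^{1/2}$ yields
\begin{equation}\label{hoff}
\lan t\ran^{1/2}\|(\dot u,u_x)\|^2+\int_0^t\big(\|\dot u\|^2+\lan\tau\ran^{1/2}\|\na\dot u\|^2\big)d\tau\ls\e^2+Y^3.
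\end{equation}

\step4 Growth estimate of $\na'a$ and dissipation estimate of $a_x$.

Let $\alpha=(1-\rho,\eta)$. By \eqref{kin}, $\dv'\alpha=0$ and $\alpha_2|_{z=0}=0$. Also $\|\alpha_x-a_x\|_m\ls Y\|a_x\|_m$. Put
\[
\cR=Y\|(a_x,\na'^2u,\na'p)\|_m+\|\na'u\|_\cA\|\na'a\|_m.
\]
By the chain rule and Step 1, the equations for $u$ take the form
\begin{equation}\label{flat}
-\Delta'u+\na'p=\alpha_x-\dot u+F,\qquad\|F\|_m+\|\na'\dv'u\|_m\ls\cR.
\end{equation}
Apply \eqref{stokes} to $m(D_x)u$ and absorb the small terms:
\begin{equation}\label{st2}
\|(\na'^2u,\na'p)\|_m\ls\|(a_x,\dot u)\|_m+\|\na'u\|_\cA\|\na'a\|_m.
\end{equation}

Define
\[
E_m=\tfrac12(\ell_z,\ell_z)^\rho_m+(\ell_y,\ell_y)^\rho_m+\tfrac12(\eta_y,\eta_y)^\rho_m.
\]
Since $\eta_z=-\rho\ell_x$, we have $E_m\sim\|\na'a\|_m^2$. Because $\p_y=\p_B$ commutes with $D_t$, the flow acts on each field line as a translation in $y$. So for a fixed weight $\frac d{dt}(f,f)^\rho_m=2(f,D_tf)^\rho_m$, with no commutator. By \eqref{kin},
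\[
D_t\ell_z=u_{1xz}-u_{1z}\ell_x=(\rho u_{1z})_y,\qquad D_t\ell_y=(u_{1x})_y,\qquad D_t\eta_y=(u_{2x}-\eta u_{1x})_y.
\]
Apply Lemma \ref{exch} with $w=\rho u_{1z}$ and $\ell(\cdot,0)=\log(1+\beta)$, and then \eqref{close}. For a fixed weight we find
\begin{align*}
E_m'={}&(\alpha_{1x},u_{1zz}+2u_{1xx})_m+(\eta_x,u_{2xx})_m\\
&+O\big(\|a_x\|_m\cR+\|\beta\|_{H^{s-1/2}}\|\na'u\|_\cA\big).
\end{align*}
As $\eta$ vanishes on the wall,
\[
(\eta_x,u_{2zz})_m=(\eta_z,u_{2xz})_m=(\alpha_{1x},u_{1xx}-\p_x\dv'u)_m.
\]
So the main terms equal $(\alpha_x,\Delta'u)_m+O(\|a_x\|_m\cR)$. By \eqref{flat} and $(\alpha_x,\na'p)_m=0$,
\[
(\alpha_x,\Delta'u)_m=-\|\alpha_x\|_m^2+(\alpha_x,\dot u-F)_m.
\]
Only $m_-$ depends on time, and $\p_tm_-^2\le\nu\lan t\ran^{-1}m_-^2$. Let $\nu_m=\nu$ for $m=m_-$ and $\nu_m=0$ otherwise. Using \eqref{st2} and Young's inequality, we obtain
\begin{equation}\label{E1}
E_m'+c\|(a_x,\na'^2u)\|_m^2\le\Big(\frac{\nu_m}{\lan t\ran}+C\|\na'u\|_\cA^2\Big)E_m+C\|\dot u\|_m^2+C\|\beta\|_{H^{s-1/2}}\|\na'u\|_\cA.
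\end{equation}
Add these inequalities for $m_\pm$ and multiply by $\lan t\ran^{-\nu}$. Note that $\|\dot u\|_X^2\ls\lan t\ran^\nu\|\dot u\|_{H^1}^2$ and $\|\beta\|_{H^{s-1/2}}\ls\e$. By \eqref{rule}, \eqref{inf} and \eqref{hoff}, the remaining terms on the right integrate to at most $C(\e^2+\e Y+Y^3)\lan t\ran^{1/2-\nu}$. Hence
\begin{equation}\label{L1}
\|\na'a\|_X^2+\int_0^t\|(a_x,\na'^2u)\|_X^2\,d\tau\ls(\e^2+\e Y+Y^3)\lan t\ran^{1/2}.
\end{equation}

\step5 Decay estimate of $a_x$.

Let $E=\frac12\int\rho(|B_x|^2+|u_x|^2)\sim\|(a_x,u_x)\|^2$. We have
\[
D_tB_x=B_1u_{xx}+B_{1x}u_x-u_{1x}B_x,\qquad D_tu_x=\dot u_x-u_{1x}u_x.
\]
The first component of $B_{1x}u_x-u_{1x}B_x$ vanishes, which is the reason for this choice of $E$. Using $B_x=\rho(\dot u-\Delta u+\na p)$ we get $E'=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=-\int\big(\rho_x\dot u\cdot u_x+\rho u_{1x}|u_x|^2\big),&T_2&=-\int\rho\Delta u\cdot u_{xx},\\
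T_3&=\int\rho\na p\cdot u_{xx},&T_4&=\int\rho B_{2x}(B_{1x}u_{2x}-u_{1x}B_{2x}).
\end{align*}
Ladyzhenskaya's inequality gives $|T_1|\ls\|(a_x,u_x)\|\|(\dot u,u_x)\|\|\na(\dot u,u_x)\|$.

We have $\rho\Delta=\dv'(G\na')$ with $G_{11}=\rho$, $G_{12}=G_{21}=-\eta$ and $G_{22}=(1+\eta^2)/\rho$. Therefore
\[
T_2=-\|\na u_x\|^2-\int G_x\na'u:\na'u_x\le-\|\na u_x\|^2+C\|a_x\|\|\na u\|_{L^\infty}\|\na u_x\|.
\]

The field $v=(\rho u_1,u_2-\eta u_1)$ vanishes on the wall and $\dv'v=0$. Using $\rho_x=\eta_z$, we compute
\[
\rho\na p\cdot u_{xx}=\na'p\cdot v_{xx}+2u_{1x}J(\eta,p)+u_1J(\eta_x,p).
\]
Thus $T_3=2\int u_{1x}J(\eta,p)-\int\eta_xJ(u_1,p)$. Since $[\eta]\ls\|a_x\|$, \eqref{W1} and \eqref{eta} give
\[
|T_3|\ls\|a_x\|\|\na p\|\|\na u_x\|+\int|\na u|(\Pi^2+|\dot u|^2).
\]

For $T_4$ we use
\[
\rho B_{2x}=\eta_x+\eta\ell_x,\qquad B_{1x}=\om_z+\rho(\dot u_1+\p_1p),\qquad\eta_x\om_z=J(\eta,\om)+\rho_x\om_x.
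\]
Together with \eqref{eta}, these give
\[
|T_4|\ls\Big|\int u_{2x}J(\eta,\om)\Big|+\int|u_x|\big(|a_x||\om_x|+\Pi^2+|\dot u|^2+|\eta||a_x|^2\big).
\]
The first integral equals $\int\eta J(\om,u_{2x})$. By \eqref{W1} it is $O(\|a_x\|[\om]\|\na u_x\|)$.

Altogether,
\begin{align*}
E'+\|\na u_x\|^2\ls{}&\|(a_x,u_x)\|\big(\|(\dot u,u_x)\|+\|\na u\|_{L^\infty}+\|\Pi\|+[\om]\big)\|(\na\dot u,\na u_x,\om_x)\|\\
&+\|\na u\|_{L^\infty}\|\Pi\|^2+\|\na u\|\|\dot u\|_{L^4}^2+\|a_x\|^2\|\eta\|_{L^\infty}\|u_x\|_{L^\infty}.
\end{align*}
By Steps 1 and 2, each product has exactly two factors controlled in quadratic mean, and any other factor is controlled pointwise. The exponents of the four products are
\[
\tfrac14+\tfrac12+\tfrac34,\qquad\tfrac12+1,\qquad\tfrac12+1,\qquad\tfrac12+\tfrac38+\tfrac58,
\]
and each sum equals $\frac32$. Multiply by $\lan t\ran$ and use \eqref{rule}. Bounding $\int_0^tE$ by \eqref{L1} and the energy identity, we obtain
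\begin{equation}\label{L2}
\lan t\ran E+\int_0^t\lan\tau\ran\|\na u_x\|^2d\tau\ls(\e^2+\e Y+Y^3)\lan t\ran^{1/2}.
\end{equation}

\step6 Closing of the estimates.

The energy identity, \eqref{hoff}, \eqref{L1} and \eqref{L2} prove \eqref{boot}. The function $Y(T)$ is continuous and $\|b\|_{L^\infty}\ls Y$, so $Y\ls\e$ on $[0,T^*)$. The other bounds follow from \eqref{inf}, \eqref{ell} and \eqref{press}. Proposition \ref{local} then gives $T^*=\infty$.

Let $\beta=0$. By \eqref{inf}, $\int_0^t\|\na'u\|_\cA^2\ls\e^2(1+\log\lan t\ran)$. Gronwall's lemma in \eqref{E1} now bounds the left side of \eqref{L1} by $C\e^2\lan t\ran^{\nu+C\e^2}\ls\e^2\lan t\ran^{1/4}$. By \eqref{agmon},
\[
\sS_{1/16}(\|a\|_\cA)+\sM_{9/16}(\|\na'u\|_\cA)\ls\e.
\]
In particular $\int_0^\infty\|\na'u\|_\cA^2\ls\e^2$. Then \eqref{E1} with $m=1$ gives $\|\na b\|\ls\e$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{decay}]
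For $2$-admissible data, apply Proposition \ref{layer} on $[0,t_0]$ and Proposition \ref{apriori} from time $t_0$ on. This gives a global solution that satisfies \eqref{rates}, (ii), and \eqref{hyp} with $\delta=C\e$. The continuation criterion of Proposition \ref{local} gives (iii). That proposition also bounds $\|b\|_{L^\infty_TH^s}+\|u\|_{L^1_TH^{s+1}}$ in terms of $T$ alone.

General data are limits in $H^r\times H^s$ of $2$-admissible data. For the velocity take $e^{-A/n}u_0$. For the field, reflect $b_{0,1}$ evenly and $b_{0,2}$ oddly, and mollify. If $\beta=0$, instead extend $b_0$ by zero, shift it upwards and mollify, which keeps the trace zero. Both extensions belong to $H^s(\R^2)$ because $s<\frac32$. By \eqref{diff} the solutions converge in $C_TL^2\cap L^2_TH^1$ for every $T$. The limit is the unique solution in the class \eqref{class}, and it inherits the quantitative bounds above by lower semicontinuity. Proposition \ref{pdecay} now gives $\|(u,b)(t)\|\to0$ and Theorem \ref{decay}.

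It remains to prove (i). The $L^\infty$ bound holds because the trace is conserved. Since $0\neq\beta\in L^2(\R)$, there is $\chi\in C_c^\infty(\R)$ with $\int_\R\beta\chi'\,dx=1$. In the flux coordinates of time $t\ge1$, let
\[
g(z)=\int_\R b_1\chi'\,dx=-\int_\R b_{1x}\chi\,dx,\qquad\mu=\|g\|_{L^2(0,\infty)}\le C_0\|\p_Bb\|\le C_0t^{-1/4}.
\]
Then $g(0)=1$, and $|g|\le\frac12$ somewhere in $(0,4\mu^2]$. Hence
\[
\tfrac12\le2\mu\|g'\|_{L^2(0,4\mu^2)}\le C_0\|\p_Bb\|\,\|\p_2b_1\|_{L^2(\{x_2<C_0t^{-1/2}\})}.
\]
The upper bound in \eqref{rates} for either factor gives the lower bound for the other.
\end{proof}

\end{document}
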